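# Taming of Modulation Instability at Arbitrary Nonlinearity by Gated Modulation of the Potential

Claude

*Autonomous unpublished manuscript*

A potential that oscillates in space and time can remove the modulation instability of an extended oscillatory system. The evidence for this has been numerical, and strong nonlinearities have been handled with multifrequency potentials found by computer optimization.

We prove that one near-resonant standing wave per spatial axis suffices, provided that it is switched on and off periodically. While it is on, it reverses the diffraction of long waves. While it is off, short waves are damped. The switching protocol is given in closed form.

The result holds for the Complex Ginzburg-Landau equation with zero or weak diffusion, for every Kerr coefficient and in every dimension. The stabilized state is arbitrarily close to the homogeneous one. All its perturbation modes decay, except the neutral rotation of the phase, and small localized perturbations also decay under the full nonlinear dynamics.

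---

Modulation Instability (MI) is a common route from uniform oscillation to patterns and turbulence, and its standard model is the Complex Ginzburg-Landau Equation (CGLE) [1,2]. Kumar, Herrero, Botey and Staliunas [3] found that a resonant spatio-temporal potential, of the kind known to reshape diffraction [5], can suppress MI completely. They showed this numerically, for the Kerr coefficient $c=0.5$, in one and two dimensions. They later reported stabilization at very strong nonlinearities with genetically optimized multifrequency potentials [4]. Related ideas are the negative effective mass of waves in lattices [6], dispersion management in fibers and lasers [7,8], and multi-tone control of driven lattices [9]. Periodic driving generally creates parametric resonances of its own [7,9], and a proof must control these at all wavenumbers. We know of no earlier proof of complete suppression by a periodic potential in the CGLE, for any $c>0$.

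In this letter, we prove **complete suppression for every $c>0$ and every dimension $N$**, with an explicit potential. The potential is the lattice of Ref. [3] multiplied by a periodic gate. The gate makes it unnecessary to locate any parametric resonance.

We write the CGLE on $\mathbb R^N$, with a real potential $V$, as

$$\partial_tA=\mathcal N(A)+(i+d)\Delta A+iVA,\qquad \mathcal N(A)=\kappa(1-|A|^2)A,\quad \kappa=1-ic. \tag{1}$$

For $V=0$ and $d=0$, the state $A=1$ has the growth exponents $-1\pm\sqrt{1+2c|k|^2-|k|^4}$. It is therefore unstable in the band $0<|k|^2<2c$.

Suppose first that the diffraction term could be replaced by $i\beta(t)\Delta A$, with a $T$-periodic coefficient. We fix

$$r=\sqrt{1+c^2},\quad T=\frac{c}{20r^3},\quad \tau=\frac{T}{2r},\quad \gamma=\frac1{5r},\quad K^2=c+r\coth\frac T4 , \tag{2}$$

and choose any smooth real gate $g$, supported in $(0,\tau)$, such that

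$$8\int_0^Tg^2dt=(1+\gamma)T. \tag{3}$$

Put $\beta=1-8g^2$. Then $\int_0^T\beta=-\gamma T$ and $\int_0^T|\beta|\le3T$. The amplitudes $W$ and $W^*$ of $e^{ik\cdot x}$ in a perturbation of $A=1$ and in its conjugate obey

$$\frac{d}{dt}\begin{pmatrix}W\\W^*\end{pmatrix}=\begin{pmatrix}-1+i\varphi&-\kappa\\-\bar\kappa&-1-i\varphi\end{pmatrix}\begin{pmatrix}W\\W^*\end{pmatrix},\qquad \varphi=c-\beta(t)|k|^2 . \tag{4}$$

This **managed diffraction is stable** for $0<|k|\le K$. To see this, let $G_0(k)$ be the one-period matrix of (4), and put $z=T|k|^2$. From $\coth x\le1+1/x$ we get $z\le5r$. Since $\det G_0=e^{-2T}$, the multipliers are

$$\mu_\pm=e^{-T}\big(h\pm\sqrt{h^2-1}\big),\qquad h(z)=\tfrac12e^T\operatorname{tr}G_0 .$$

The Dyson series in the off-diagonal entries gives

$$h(z)=\cos(cT+\gamma z)+\sum_{j=2,4,\dots}r^j\int_{0<t_1<\dots<t_j<T}\cos\Big(\int_0^Tp\,\varphi\,dt\Big)dt_1\cdots dt_j ,$$

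where $p(t)=\pm1$ changes sign at $t_1,\dots,t_j$. The sum has modulus at most $\cosh rT-1$, and its $z$-derivative has modulus at most $3(\cosh rT-1)$. Moreover $cT\le cT+\gamma z<\pi/2$ and $rT\le1/40$. Hence $h>-1$, and

$$h'(z)\le-\gamma\sin cT+3(\cosh rT-1)\le-0.9\gamma cT+1.8r^2T^2=-0.09\,cT/r<0 .$$

At $k=0$ the multipliers are $1$ and $e^{-2T}$, so $h(0)=\cosh T$. It follows that

$$|\mu_\pm(k)|<1\quad(0<|k|\le K),\qquad \mu_+(k)=1-D|k|^2+O(|k|^4),\quad D=-\frac{Th'(0)}{\sinh T}>0 . \tag{5}$$

We now produce this $\beta(t)$ by a potential alone. On $0\le t\le T$ let

$$V(x,t)=4q\,g(t)\cos(\Omega t)\sum_{\alpha=1}^N\cos(qx_\alpha),\qquad \Omega=q^2-q^{4/3}, \tag{6}$$

and repeat it with period $T$. In the notation of Ref. [3], the amplitude is $m=qg(t)$ and the resonance parameter is $\Omega/q^2=1-q^{-2/3}$.

**Theorem.** *Let $c>0$, $N\ge1$ and $g$ be as above. There are $q_0,C,\sigma>0$ such that the following holds for all $q\ge q_0$ and $0\le d\le q^{-5/3}$.*

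*(i) Eq. (1) with the potential (6) has a solution $A_*=e^{i\chi(t)}a(x,t)$. Here $\chi$ is real, $\chi'$ and $a$ have period $T$, $a$ has period $2\pi/q$ in each $x_\alpha$, and $|a-1|\le Cq^{-1/3}$ everywhere.*

*(ii) Let $e^{T\lambda(k)}$ be the spectral radius of the linearized one-period evolution of Bloch waves with quasi-momentum $k\in[-q/2,q/2]^N$. Then*

$$\lambda(0)=0,\qquad \lambda(k)\le-\sigma\min(|k|^2,1).$$

*At $k=0$ the only multiplier of modulus one is the simple multiplier $1$, which belongs to phase rotation.*

*(iii) There are $\eta_0,C_q>0$ such that every initial condition with $\eta=\|A(0)-A_*(0)\|_{L^1\cap H^{N+1}}\le\eta_0$ gives a global solution on $\mathbb R^N$, and*

$$\|A(t)-A_*(t)\|_{H^{N+1}}\le C_q\,\eta\,(1+t)^{-N/4}.$$

The proof expands the field in harmonics of the lattice, bounds the short waves, constructs the steady solution, determines its Floquet spectrum, and finally treats the nonlinear dynamics. Until the last step, all constants are independent of $q$ and $d$.

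The **expansion in harmonics** is the classical method of averaging [10]. Put $\varepsilon=q^{-1/3}$, $y=qx$ and $s=\Omega t$. Then $\Omega=\varepsilon^{-6}-\varepsilon^{-4}$, $d=\varepsilon^5\hat d$ with $0\le\hat d\le1$, and

$$V=\varepsilon^{-3}v,\qquad v=g\sum_{\nu=\pm e_\alpha}\ \sum_{l=\pm1}e^{i(\nu\cdot y-ls)} .$$

We seek $A=B+\Psi[B]$, with an envelope $B(x,t)$ obeying $\partial_tB=F[B]$, as formal series

$$\Psi=\sum_{j\ge1}\varepsilon^j\Psi_j,\qquad F=\sum_{j\ge-2}\varepsilon^jF_j .$$

Each $\Psi_j$ is a finite sum of harmonics $e^{i(\nu\cdot y-ls)}$ with $(\nu,l)\in\mathbb Z^{N+1}\setminus\{0\}$. Their amplitudes, and the $F_j$, are polynomials in $\hat d$, $B$, $\bar B$ and the $x$-derivatives of $B,\bar B$, with coefficients smooth in $t$.

Let $\Psi'$ denote the derivative with respect to $B$. For any smooth $B$, the left side of (1) minus its right side equals

$$(1+\Psi')(\partial_tB-F)+\mathcal R[B], \tag{7}$$

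where

$$\mathcal R=F+\Psi'F+(\partial_t+\Omega\partial_s)\Psi-\big[(i+d)(q\nabla_y+\nabla)^2+iV\big](B+\Psi)-\mathcal N(B+\Psi).$$

In $\mathcal R$, the derivative $\partial_t$ acts only on the coefficients of $\Psi$, and $\nabla$ acts only on $B$. Write $\langle\cdot\rangle$ for the harmonic $(0,0)$ and $(\cdot)^\perp$ for the rest. The condition $\mathcal R=0$ splits into

$$F=(i+d)\Delta B+i\varepsilon^{-3}\langle v\Psi\rangle+\langle\mathcal N(B+\Psi)\rangle , \tag{8}$$

$$\begin{aligned}\mathcal T\Psi={}&i\varepsilon\big[vB+(v\Psi)^\perp+2\nabla_y\!\cdot\!\nabla\Psi\big]-\varepsilon^4\Psi'F\\&+\varepsilon^4\big\{i\Delta\Psi+d(q\nabla_y+\nabla)^2\Psi-\partial_t\Psi+\mathcal N(B+\Psi)^\perp\big\}.\end{aligned} \tag{9}$$

The operator $\mathcal T$ multiplies the harmonic $(\nu,l)$ by $i[l+\varepsilon^{-2}(|\nu|^2-l)]$. Its inverse is a power series in $\varepsilon^2$. It equals $1/(il)$ if $l=|\nu|^2$, which forces $l\ne0$, and it is $O(\varepsilon^2)$ otherwise.

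After (8) is inserted, order $\varepsilon^j$ on the right of (9) involves only $\Psi_1,\dots,\Psi_{j-1}$. Both series are thus determined recursively. By induction, they commute with constant phase rotations of $B$, and $\Psi$ vanishes outside the support of $g$.

The second line of (9) is $O(\varepsilon^4)$, and

$$\varepsilon^4\Psi'F=2iNg^2\varepsilon^3\Psi_1+O(\varepsilon^4).$$

So $\Psi_1,\Psi_2,\Psi_3$ are complex-linear in $B$. Take $B=e^{ik\cdot x}$ and let $\psi_j(\nu,l)$ be the amplitudes of $\Psi_j/B$. For $\nu=\pm e_\alpha$ the recursion gives

$$\psi_1(\nu,1)=g,\quad \psi_2(\nu,1)=-2g\,\nu\!\cdot\!k,\quad \psi_3(\nu,1)=4g(\nu\!\cdot\!k)^2-2g^3,\quad \psi_3(\nu,-1)=\tfrac12g .$$

The only other nonzero amplitudes in $\Psi_1$ and $\Psi_2$ are $\psi_2(\nu,2)=g^2$ for $|\nu|^2=2$. Substitution into (8) yields

$$F=i\omega(t)B+i\beta(t)\Delta B+\mathcal N(B)+O(\varepsilon),\qquad \omega=2Ng^2\varepsilon^{-2}+N(g^2-4g^4). \tag{10}$$

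Apart from a uniform phase rotation, this is the managed diffraction of (4).

From now on, $\Psi$ and $F$ are truncated at order $J+6$, where $J=2N+45$. No power below $\varepsilon^{-6}$ multiplies them in $\mathcal R$. Hence $\mathcal R$ is $\varepsilon^J$ times a polynomial in $\varepsilon$ whose coefficients are finite sums of the above type. No convergence of the series is needed.

For a homogeneous envelope $B_0=\rho e^{i\chi}$, Eq. (10) reads

$$\rho'=(1-\rho^2)\rho+O(\varepsilon),\qquad \chi'=\omega+O(\varepsilon).$$

The equilibrium $\rho=1$ is hyperbolic, so it continues to a $T$-periodic solution $\rho=1+O(\varepsilon)$. We take $\chi(0)=0$ and pass to the frame rotating with $\chi$, in which the potential is $\tilde V=V-\chi'$. In this frame

$$a_0=\rho+\Psi[\rho]=1+O(\varepsilon)$$

solves (1) up to $O(\varepsilon^J)$. It is homogeneous at $t=0$ and $t=T$.

Next we show that **short waves are damped, whether or not they are resonant**. Write a Bloch perturbation and its conjugate partner as $e^{ik\cdot x}(u,u^*)$, with $u=\sum_\nu u_\nu e^{iq\nu\cdot x}$. Let $X_n$ be the space with norm

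$$\|u\|_n^2=\sum_\nu(1+\varepsilon^8|\nu|^2)^n|u_\nu|^2 ,$$

used also for pairs. We need three properties of these norms.

- The weights of neighboring harmonics have ratio $1+O(\varepsilon^4)$. So multiplication by $V$ is self-adjoint on $X_n$ up to $O(\varepsilon)$.
- The operator $\nabla$ maps $X_n$ to $X_{n-1}$ with norm at most $\varepsilon^{-7}$.
- By the Peetre and Cauchy–Schwarz inequalities, $\|fu\|_n\le C\varepsilon^{-2N}\|f\|_{2N+4}\|u\|_n$ for $|n|\le N+4$ and for $n=2N+4$. Also $\|f\|_\infty\le C\varepsilon^{-2N}\|f\|_{2N+4}$.

The linearization about $a_0$ has the generator

$$L_k=\begin{pmatrix}(i+d)(\nabla+ik)^2+i\tilde V&0\\0&(-i+d)(\nabla+ik)^2-i\tilde V\end{pmatrix}-\begin{pmatrix}\kappa&\kappa\\\bar\kappa&\bar\kappa\end{pmatrix}+E(t), \tag{11}$$

where $E$ is independent of $k$ and is $O(\varepsilon)$ on each fixed $X_n$. Let $U_k(t,t')$ be its propagator, and put $\mathcal M(k)=U_k(T,0)$. The Hermitian part of $L_k$ is at most $r-1+O(\varepsilon)$, so

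$$\|U_k(t,t')\|\le e^{(r-1+O(\varepsilon))(t-t')}\qquad(t\ge t'). \tag{12}$$

For $\tau\le t\le T$ the gate is closed. Up to $O(\varepsilon)$, the generator then acts on the wavevector $\xi=k+q\nu$ as $-1-d|\xi|^2+H$, where

$$H=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Gamma,\qquad \Gamma=\begin{pmatrix}\zeta&-i\kappa\\i\bar\kappa&\zeta\end{pmatrix},\qquad \zeta=|\xi|^2-c .$$

The flow $e^{tH}$ conserves the Hermitian form $\Gamma$, whose eigenvalues are $\zeta\pm r$. For $|\xi|\ge K$ this gives

$$\|e^{tH}\|\le\Big(\frac{\zeta+r}{\zeta-r}\Big)^{1/2}\le e^{T/4}.$$

Combining this with (12) on $[0,\tau]$, we obtain the factor

$$e^{(r-1)\tau}\,e^{-(T-\tau)}\,e^{T/4}=e^{-T/4}.$$

Let $P$ project on the harmonic $\nu=0$, and put $Q=1-P$ and $\theta=e^{-T/5}$. Throughout the Brillouin zone $|k+q\nu|\ge|k|$. For $|k|\le K$ and $\nu\ne0$ we have $|k+q\nu|\ge q-K\ge K$. Hence, for small $\varepsilon$,

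$$\|\mathcal M(k)\|\le\theta\quad(|k|\ge K),\qquad \|Q\mathcal M(k)\|\le\theta\quad(|k|\le K). \tag{13}$$

For $|k|\le K$, linearize the envelope equation about $B_0$. By (10), this gives system (4) plus $\varepsilon$ times a matrix that is polynomial in $k$ with bounded coefficients. Its one-period matrix is therefore $G_\varepsilon=G_0+O(\varepsilon)$ in $C^3(|k|\le K)$.

Differentiate (7) at $B_0$ along a solution $\delta B$ of this system. This shows that $\delta B+\Psi'\delta B$ solves the linearization about $a_0$ up to $O(\varepsilon^J)$, in the rotating frame. Since $\Psi$ vanishes at both ends of the period, Duhamel's formula and (12) give

$$P\mathcal MP=G_\varepsilon+O(\varepsilon^J),\qquad Q\mathcal MP=O(\varepsilon^J). \tag{14}$$

The **steady solution** now follows by contraction in $X_{2N+4}$, at $k=0$. Start the nonlinear equation from $\rho(0)+b$, with $\|b\|\le\varepsilon^{J-1}$. By (12) and the product estimate, the solution at time $T$ is

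$$\rho(0)+\mathcal M(0)b+R(b),$$

where $R=O(\varepsilon^J)$ has Lipschitz constant $O(\varepsilon)$. We require this to equal $e^{i\vartheta}(\rho(0)+b)$, with $\vartheta$ and $Pb$ real. The linear part of this equation is

$$(b,\vartheta)\mapsto(\mathcal M(0)-1)b-i\vartheta\rho(0).$$

By (14), it is block triangular up to $O(\varepsilon)$. The block $Q\mathcal MQ-1$ has a bounded inverse by (13). The other diagonal block is, up to $O(\varepsilon)$,

$$(Pb,\vartheta)\mapsto(e^{-2T}-1)Pb+i\big[c(1-e^{-2T})Pb-\vartheta\big],$$

which is also invertible. The contraction principle on the ball $\|b\|+|\vartheta|\le\varepsilon^{J-1}$ gives a solution with $\|b\|+|\vartheta|=O(\varepsilon^J)$.

Adding $\vartheta t/T$ to $\chi$, we obtain an exactly periodic state $a$ with $\|a-a_0\|_{2N+4}=O(\varepsilon^J)$. This proves (i).

From here on, $L_k$, $U_k$ and $\mathcal M$ refer to the linearization about $a$. It differs from the previous one by $O(\varepsilon^{J-2N})=O(\varepsilon^{45})$ on $X_n$, for $|n|\le N+4$. On these spaces (12) and (13) remain valid, and (14) holds with errors $O(\varepsilon^{45})$.

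The **Floquet analysis** reduces to a $2\times2$ matrix. Let $|k|\le K$ and $|\mu|\ge\theta_1=e^{-T/6}$. By (13), the Schur complement

$$S(k,\mu)=P\mathcal MP+\sum_{j\ge0}\mu^{-j-1}P\mathcal MQ\,(Q\mathcal MQ)^j\,Q\mathcal MP \tag{15}$$

converges, and it is the same on every $X_n$. Block elimination shows that the spectrum of $\mathcal M(k)$ in this region consists of the zeros of $\det(\mu-S)$, with the same multiplicities. It also bounds the resolvent by $C(1+\|(\mu-S)^{-1}\|)$.

By (14), $S-G_\varepsilon=O(\varepsilon^{45})$. This alone does not decide stability near $k=0$, where the damping vanishes, so we also estimate derivatives in $k$.

The derivative $\partial_kL_k$ maps $X_n$ to $X_{n-1}$ with norm $O(\varepsilon^{-7})$, and $\partial_k^2L_k$ is bounded. By Duhamel's formula, derivatives of $\mathcal M$ of order $j\le3$ map $X_n$ to $X_{n-j}$ with norm $O(\varepsilon^{-7j})$. Apply the Leibniz rule to (15), starting in $X_4$. The $j$th term has $C^3$ norm at most $C\varepsilon^{-21}(j+1)^3(\theta/\theta_1)^j$, which is summable. Interpolation on the ball $|k|\le K$ then gives

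$$\|S-G_\varepsilon\|_{C^2}\le C\|S-G_\varepsilon\|_{C^0}^{1/3}\|S-G_\varepsilon\|_{C^3}^{2/3}\le C\varepsilon^{15-14}.$$

Consequently

$$S(\cdot,\mu)=G_0+O(\varepsilon)\quad\text{in }C^2(|k|\le K), \tag{16}$$

uniformly in $\mu$. Cauchy's estimates extend (16) to $\mu$-derivatives for $|\mu|\ge\theta_2=e^{-T/7}$.

Using (5), fix $k_0>0$ so small that for $|k|\le k_0$ we have $\mu_+\ge(1+\theta_2)/2$, $|\mu_-|<\theta_1$, and the Hessian of $\mu_+^2$ is negative definite. By Rouché's theorem, $\mathcal M(k)$ then has exactly one multiplier $\mu(k)$ in $|\mu|\ge\theta_2$, and it is simple. By (16) and the implicit function theorem, $\mu(k)=\mu_+(k)+O(\varepsilon)$ in $C^2$.

Two exact symmetries complete the argument. Phase invariance provides the periodic solution $(ia,-i\bar a)$, so $\mu(0)=1$. Complex conjugation gives $\mu(-k)=\overline{\mu(k)}$. Thus $|\mu(k)|^2$ is even, equals $1$ at the origin, and has a uniformly negative definite Hessian. Therefore

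$$|\mu(k)|\le e^{-\sigma T|k|^2}\qquad(|k|\le k_0). \tag{17}$$

For $k_0\le|k|\le K$, Eqs. (5) and (16) confine the spectrum to a fixed disc of radius less than one, with a bounded resolvent on its boundary. For $|k|\ge K$, Eq. (13) applies. This proves (ii).

Finally we prove **nonlinear stability**. The argument adapts the theory of diffusive stability [11] to a time-periodic equation that has no smoothing when $d=0$. Fix $q$, on which constants may now depend, and put $n=N+1$.

For $|k|\le k_0$, let $\Pi_k$ be the rank-one spectral projection belonging to $\mu(k)$. Define

$$\Pi_k(t)=\mu(k)^{-1}U_k(t,0)\,\Pi_k\,U_k(T,t),\qquad 0\le t\le T,$$

and extend it periodically. These projections commute with the evolution and are bounded on $X_{-n}$, $X_n$ and $X_{n+1}$.

The map $k\mapsto U_k$ is Lipschitz as an operator from $X_{n+1}$ to $X_n$. By the resolvent identity, and after decreasing $k_0$ if necessary, the range of $\Pi_k(t)$ is therefore spanned by

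$$(ia,-i\bar a)+O(|k|)\quad\text{in }X_n. \tag{18}$$

Let $U(t,t')$ be the linear evolution on $\mathbb R^N$, with generator $L$. Let $\Pi(t)$ act as $\Pi_k(t)$ for $|k|\le k_0$ and as zero elsewhere. Define the seminorm $[w]=\|\nabla w\|_{H^{n-1}}+\|\operatorname{Re}w\|_{L^2}$. Then, for some $\sigma_1>0$,

$$\begin{aligned}\|U(t,t')(1-\Pi(t'))f\|_{H^n}&\le Ce^{-\sigma_1(t-t')}\|f\|_{H^n},\\ \|U(t,t')\Pi(t')f\|_{H^n}&\le C(1+t-t')^{-N/4}\|f\|_{L^1},\\ [\,a^{-1}U(t,t')\Pi(t')f\,]&\le C(1+t-t')^{-N/4-1/2}\|f\|_{L^1}.\end{aligned} \tag{19}$$

The first bound follows from (13) and from contour integrals of the resolvent for the powers of $\mathcal M(k)$.

For the other two, note that each Bloch component of $f$ has $X_{-n}$ norm at most $C\|f\|_{L^1}$. By (17), its projected evolution is the vector (18) times a number of modulus at most $Ce^{-\sigma|k|^2(t-t')}\|f\|_{L^1}$. After division by $(a,\bar a)$, the vector (18) becomes $(i,-i)+O(|k|)$. Taking either the gradient or the real part therefore gains a factor $|k|$. Plancherel's theorem gives the stated rates.

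Write the perturbed solution in two ways, $e^{-i\chi}A=a+u=ae^w$. It exists in $H^n$ as long as $u$ stays small there, because the equation is semilinear and $H^n$ is an algebra. Direct substitution gives

$$\partial_tu=Lu+f_1,\qquad \partial_t(aw)=L(aw)+f_2 ,$$

where $f_1$ is quadratic and cubic in $u,\bar u$, and

$$f_2=a\big\{(i+d)\nabla w\cdot\nabla w-\kappa|a|^2\big(e^{2\operatorname{Re}w}-1-2\operatorname{Re}w\big)\big\}.$$

The first form loses no derivatives. The second contains the phase only through its gradient. With $X=\|w\|_{H^n}$ and $Y=[w]$, Moser's product estimates give, for small $X$,

$$\|f_1\|_{H^n}+\|aw-u\|_{H^n}\le C\|w\|_\infty X,\qquad \|f_2\|_{L^1}\le CY^2 . \tag{20}$$

Splitting the Fourier integral at $|\xi|=\delta\le1$ gives $\|w\|_\infty\le C(\delta^{1/2}X+\delta^{-1/2}Y)$. Since $Y\le CX$, optimizing $\delta$ yields $\|w\|_\infty\le C(XY)^{1/2}$. Put

$$Z(t)=\sup_{t'\le t}\big\{(1+t')^{N/4}X(t')+(1+t')^{N/4+1/2}Y(t')\big\}.$$

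The two right sides of (20) are then at most $CZ^2(1+t)^{-N/2-1/4}$ and $CZ^2(1+t)^{-N/2-1}$, respectively. Decompose

$$aw=\Pi(aw)+(1-\Pi)u+(1-\Pi)(aw-u).$$

For the first term use Duhamel's formula with $f_2$, and for the second use it with $f_1$. The third term is bounded directly by (20).

For all $N\ge1$ we have $N/2+1/4\ge N/4+1/2$. The rate $(1+t)^{-N/2-1}$ is integrable and faster than both algebraic rates in (19). Hence

$$Z\le C\eta+CZ^2 .$$

For small $\eta$, continuity gives $Z\le2C\eta$ at all times. This proves (iii) and completes the proof of the theorem.

In conclusion, a gated resonant lattice removes the MI of the CGLE at every nonlinearity and in every dimension, with a relative distortion of the field of order $q^{-1/3}$. The lattice needs to reverse diffraction only on the bounded range $|k|\le K$. All shorter waves are controlled by the time during which the lattice is off.

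The threshold $q_0$ depends on $c$, $N$ and $g$, and we have not computed it. The theorem therefore does not certify the particular values $q=4$, $c=0.5$ of Ref. [3], and it makes no claim about the ungated lattice.

Some restriction on diffusion is inherent in this mechanism. For any periodic state, averaging the intensity balance of (1) over space and time gives

$$d\,\langle|\nabla A|^2\rangle=\langle|A|^2(1-|A|^2)\rangle\le\tfrac14 .$$

The ripple used here has $\langle|\nabla A|^2\rangle$ of order $q^{4/3}$, so it cannot persist for $d\gg q^{-4/3}$. Strong diffusion needs a different construction.

The result applies to the diffraction-dominated CGLE that models broad-aperture lasers with a focusing nonlinearity. The proof uses the damping supplied by gain saturation, so the corresponding question for conservative condensates is not settled here.
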